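\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{main-corollary}[main-theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\IH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\mB}{\mathrm B}
\newcommand{\bj}{\mathbf j}
\newcommand{\hK}{\widehat K}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
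\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\title[Exact linear inversion in the Calderón problem]{Exact linear inversion and the limits of stable factorization in the Calderón problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daudé, Macià, Meroño and Nicoleau showed that the radial Calderón problem splits into a linear ill-posed step and a nonlinear Hölder stable step. We study how far this survives without radial symmetry. Our potentials are analytic in a strip of half-width $\rho$ in one angular variable, and merely bounded in the other $d-1$ variables. For $d\ge3$, on a solid torus of hyperbolic radius $R<\rho$, the nonlinear step disappears: the potential, however large, is recovered exactly by a procedure that is linear in the Dirichlet-to-Neumann map. The same is true for a dense class of potentials in the ball. In the disk we construct the Born approximation of a non-radial potential down to depth $\rho$, and prove that it determines the potential locally with Hölder stability. Both thresholds are sharp: at depths greater than $\rho$, no linear processing that obeys the natural bound on the data gives better than logarithmic stability. In this sense, the class of all smooth potentials admits no stable factorization in any domain.
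\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the setting}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth boundary. For $V\in L^\infty(\Omega;\R)$, put
\[
\delta(V):=\min\{1,\dist(0,\Spec(-\Delta+V))\},
\]
where the spectrum is the Dirichlet one. If $\delta(V)>0$, the Dirichlet-to-Neumann (DtN) map $\Lambda_V:u|_{\partial\Omega}\mapsto\partial_\nu u$ of the equation $-\Delta u+Vu=0$ belongs to the space $\cX$ of bounded operators from $H^{1/2}(\partial\Omega)$ to $H^{-1/2}(\partial\Omega)$. The Calderón problem \cite{Ca80} asks to invert
\[
\Phi:V\longmapsto\Lambda_V-\Lambda_0 .
\]
This map is injective \cite{SU87,No88,Bu08,BIY15}, but its inversion meets two difficulties. The first is nonlinearity: the reconstruction methods of \cite{Na88,No88} begin by solving an integral equation whose kernel contains $\Lambda_V$. The second is that stability is only logarithmic \cite{Al88,Ma01}.

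Daudé, Macià, Meroño and Nicoleau \cite{DMMN24} found that these difficulties can be separated when $\Omega$ is a ball and $V$ is radial. A linear operation, the inverse of the differential $d\Phi_0$, turns $\Phi(V)$ into a function $V^\mB$, the Born approximation. The remaining map $V^\mB\mapsto V$ is local and Hölder continuous. This \emph{stable factorization} has been extended to radial conductivities \cite{DMMN25} and to radial potentials at fixed energy \cite{MMS25}.

Castro, Macià, Meroño and Sánchez-Mendoza \cite{CMMS26} explain that such a factorization is implicit in several numerical methods for general coefficients, while the rigorous results are all radial. They also show that a non-radial DtN map in the disk need not lie in the range of the differential. They propose to keep only the positive Fourier modes, and they study uniqueness and numerics for the resulting moment problem. Formal non-radial Born approximations for $d=3$ appear in \cite{BCMM22}.

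In this article we ask how much of the non-radial problem can be solved by an operation that is linear in the data. The answer is expressed through hyperbolic geometry. Write
\[
x=(r\cos\varphi,r\sin\varphi,z),\qquad p=(r,z)\in\IH:=(0,\infty)\times\R^{d-2},
\]
and give $\IH$ the metric $r^{-2}(dr^2+dz^2)$. When $d=2$ there is no $z$, and the distance is $|\log(r/r')|$. The set $\{r=0\}$ is the \emph{axis}, and \emph{rotation} always means translation in $\varphi$. For $K\subset\IH$, we denote by $\hK\subset\R^d$ the set obtained by rotating $K$. For $\rho>0$ we set
\[
\norm{V}_\rho:=\sum_{j\in\Z}e^{\rho|j|}\norm{V_j}_{L^\infty},\qquad V=\sum_{j\in\Z}V_j(p)e^{ij\varphi}.
\]
This is a Banach algebra norm. On a rotation invariant domain, $\cA_\rho$ denotes the set of real potentials with $\norm V_\rho<\infty$ and $\delta(V)>0$. No smallness is required, and no regularity in $p$.

The linear step has to be unbounded, so we describe it by bounded approximations.

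\begin{definition}
A \emph{linear scheme} is a sequence of bounded linear maps $L_n$ from $\cX$ to a normed space $Y$. It is \emph{tame} on a subset of $\cA_\rho$ if, for each $M$, there is $C_M$ such that
\begin{equation}\label{e:tame}
\sup_n\norm{L_n\Phi(V)}_Y\le C_M/\delta(V)
\end{equation}
for all $V$ in that subset with $\norm V_\rho\le M$.
\end{definition}

The unprocessed data $\Phi(V)$ satisfy \eqref{e:tame}, by \eqref{e:form} below. Some normalization of this kind is needed, since otherwise $L_n=n\,\mathrm{Id}$ would stabilize any injective problem.

\subsection{Exact linear inversion in dimension three and higher}
Let $d\ge3$. Fix a compact set $K\subset\IH$ with nonempty interior and smooth boundary, convex in the Euclidean sense, and let $2R$ be its hyperbolic diameter. The model case is the \emph{round torus}, where $K=\{(r-r_0)^2+|z|^2\le r_*^2\}$ with $0<r_*<r_0$. This $K$ is a hyperbolic ball of radius $R=\operatorname{artanh}(r_*/r_0)$.

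Let $b\ne c$ be points of the axis, which we identify with $\R^{d-2}$, and let $\lambda:=(d-2)/2$. We probe the medium with the harmonic multipoles
\[
u_m=|b-c|^{m+\lambda}\frac{(x_1+ix_2)^m}{|x-b|^{2m+2\lambda}},\qquad
v_m=|b-c|^{m+\lambda}\frac{(x_1-ix_2)^m}{|x-c|^{2m+2\lambda}} .
\]
The geodesic of $\IH$ from $b$ to $c$, and the associated exponential ray transform, are
\[
\gamma_{b,c}(s)=\Big(\frac{|b-c|}{2\cosh s},\ \frac{b+c}2+\frac{c-b}2\tanh s\Big),\qquad
I_jf(b,c):=\int_\R f(\gamma_{b,c}(s))\,e^{js}\,ds .
\]
Each $I_j$ is injective on $L^2(K)$, see Lemma \ref{l:inj}. For $X\in\cX$, we write $X(u,v)$ for the bilinear pairing of $X(u|_{\partial\Omega})$ with $v|_{\partial\Omega}$.

\begin{main-theorem}[Exact linear inversion]\label{t:linear}
Let $d\ge3$ and $\rho>R$.
\begin{enumerate}[i)]
\item Let $\Omega$ be the interior of the solid torus $\hK$. For every $V\in\cA_\rho$ and $j\in\Z$,
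\begin{equation}\label{e:formula}
I_j(r^2V_j)(b,c)=\lim_{m\to\infty}\frac{\Gamma(m+\lambda)}{2\pi^{d/2}\,\Gamma(m)}\,(\Lambda_V-\Lambda_0)(u_m,v_{m+j})
\end{equation}
in the sense of distributions on $\{b\ne c\}$. The limit holds pointwise at $(b,c)$ if $V_j$, extended by zero, is continuous at almost every point of $\gamma_{b,c}$.
\item Let $\Omega$ be either this torus or a rotation invariant domain containing $\hK$. There is a linear scheme with values in $L^2(\hK)$, tame on the set of $V\in\cA_\rho$ supported in $\hK$, such that for all these potentials
\[
L_n\Phi(V)\longrightarrow V\quad\text{and}\quad L_n\,d\Phi_0(V)\longrightarrow V\qquad\text{in }L^2(\hK).
\]
\end{enumerate}
\end{main-theorem}

Thus a left inverse of the linearized map is also a left inverse of the nonlinear one, and the Born approximation it defines is $V$ itself. For potentials independent of $\varphi$ there is no restriction on $R$. In particular, let $\sigma\in W^{2,\infty}$ be a rotation invariant conductivity that equals $1$ outside $\hK$ and near $\partial\Omega$. One obtains $V=\Delta\sqrt\sigma/\sqrt\sigma$ linearly from the data, and then $\sqrt\sigma$ by solving one Dirichlet problem.

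Part ii) also applies to the ball. Let $\mathcal D$ be the space of real bounded potentials that have finitely many modes $V_j$ and compact support in the ball minus the axis. It is dense in $L^2(\Omega;\R)$. Finitely many of its elements are always supported in a common $\hK$, so $\sum c_k\Phi(V^{(k)})=0$ forces $\sum c_kV^{(k)}=0$. Hence \emph{on a dense class of potentials in the ball, $\Phi^{-1}$ is the restriction of a linear map}. The axis cannot simply be ignored here, since $V^\mB\ne V$ in the radial examples of \cite{DMMN24}.

The Born approximation is known to become exact at high energy; see Isozaki \cite{Is91} for DtN maps, and also \cite{MMS25}. It is also known that, on a cylinder with translation invariant coefficients, the Fourier variable along the cylinder acts as an energy \cite{DKLS16}. For potentials independent of $\varphi$, formula \eqref{e:formula} combines these two ideas. A general $V\in\cA_\rho$ couples all the modes, and the low ones propagate without damping. Their contribution competes with the signal on an exponential scale, and this produces the condition $\rho>R$.

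Related integral transforms arise from complex geometrical optics solutions in \cite{GU01,DKSU09,KS13}, but the boundary values of those solutions depend on the unknown potential. Harrach and Seo \cite{HS10} showed that linearization preserves the outer support of a perturbation.

\subsection{The Born approximation of a non-radial potential in the disk}
Now let $\Omega$ be the unit disk, $\zeta=x_1+ix_2$, and $\cU_a:=\{a<|x|<1\}$. Following the proposal of \cite{CMMS26}, we use the matrix elements
\[
\mu_j(k):=\frac1{2\pi}\Phi(V)\big(e^{ik\varphi},e^{-i(k+j)\varphi}\big),\qquad j\in\Z,\ k\in\N .
\]
On $\cU_a$ we impose the moment equations only up to errors of the size produced by the disk $\{|x|\le a\}$.

\begin{main-theorem}[Existence]\label{t:exist}
Let $d=2$ and $V\in\cA_\rho$. There is a unique function $V^\mB$ on $\cU_{e^{-\rho}}$ such that, for all $a\in(e^{-\rho},1)$ and $j\in\Z$, one has $V^\mB\in L^1(\cU_a)$ and
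\begin{equation}\label{e:moments}
\mu_j(k)=\frac1{2\pi}\int_{\cU_a}V^\mB\,\zeta^k\,\overline\zeta^{\,k+j}\,dx+O(a^{2k}),\qquad k\to\infty .
\end{equation}
Its Fourier coefficients are given, with convergence in $L^1(a,1)$, by
\begin{equation}\label{e:phragmen}
V^\mB_j(r)=\lim_{n\to\infty}2n\sum_{l=1}^\infty\frac{(-1)^{l-1}}{(l-1)!}\,\frac{\mu_j(ln)}{r^{2ln+j+2}} .
\end{equation}
For each such $a$ there is a linear scheme, tame on $\cA_\rho$, with $L_n\Phi(V)\to V^\mB$ in $L^1(\cU_a)$. Finally, $V^\mB-V$ is continuous on $\cU_{e^{-\rho}}$ and is $O((1-|x|)^2)$.
\end{main-theorem}

For bounded radial $V$ one may take any $\rho$, and by uniqueness $V^\mB$ is then the function constructed in \cite{DMMN24}.

\begin{main-theorem}[Local stability]\label{t:stable}
Let $d=2$, $a\in(e^{-\rho},1)$ and $\theta:=1-\rho^{-1}\log(1/a)$. If $V,W\in\cA_\rho$ and $\norm V_\rho,\norm W_\rho\le M$, then
\[
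\norm{V-W}_{L^1(\cU_a)}\le C\norm{V^\mB-W^\mB}_{L^1(\cU_a)}^\theta,\qquad
\norm{V^\mB-W^\mB}_{L^1(\cU_a)}\le C\norm{V-W}_{L^1(\cU_a)}^\theta,
\]
with $C=C(a,\rho,M)$. In particular, $V=W$ on $\cU_a$ if and only if $V^\mB=W^\mB$ on $\cU_a$.
\end{main-theorem}

The proofs extend Simon's expansion of the $A$-amplitude \cite{Si99} to complex values of the angle. Tangential analyticity is a classical hypothesis in hyperbolic inverse problems \cite{Ro89}.

\subsection{A barrier for linear methods}
The restrictions on $\rho$ above do not come from our choice of formulas. In a rotation invariant domain, define the \emph{depth} of $p\in\IH$ as its hyperbolic distance to the trace of $\partial\Omega$ in $\IH$. In the disk the depth is $\log(1/r)$.

\begin{main-theorem}[Depth barrier]\label{t:barrier}
Let $d\ge2$ and $s\in\N$. Consider one of the following situations.
\begin{enumerate}[a)]
\item $\Omega$ is rotation invariant and $\partial\Omega$ does not meet the axis. The set $S\subset\Omega$ is obtained by rotating a closed ball of $\IH$ whose points all have depth greater than $\rho$. Put $\norm V_*:=\norm V_\rho+\norm V_{C^s}$.
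\item $\Omega$ is arbitrary and $S\subset\Omega$ is a closed ball. Put $\norm V_*:=\norm V_{C^s}$.
\end{enumerate}
Let $(L_n)$ be a linear scheme which, for each $M$, satisfies \eqref{e:tame} for all real $V\in C^\infty(\overline\Omega)$ with $\norm V_*\le M$ and $\delta(V)>0$. Then there are $C>0$ and smooth real potentials $V^{(N)}$, $N\ge1$, supported in $S$ and rotation invariant in case a), such that
\[
\norm{V^{(N)}}_{C^s}\le1,\qquad \delta(\pm V^{(N)})\ge C^{-1},\qquad \norm{V^{(N)}}_{L^1}\ge C^{-1}N^{-C},
\]
and
\[
\sup_n\big\lVert L_n\Phi(V^{(N)})-L_n\Phi(-V^{(N)})\big\rVert_Y\le C\,2^{-N}.
\]
\end{main-theorem}

For $L_n=\mathrm{Id}$ this is an instability result of Mandache's type \cite{Ma01}. The new point is that no tame linear processing removes it. Case b) rules out a tame stable factorization for the class of all smooth potentials. Case a), combined with the previous theorems, locates the transition.

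\begin{main-corollary}[Sharp thresholds]
On a round torus of hyperbolic radius $R$, a tame scheme recovers every $V\in\cA_\rho$ exactly if $\rho>R$, whereas no tame scheme gives Hölder stability on $\cA_\rho$ if $\rho<R$. In the disk, a scheme that is tame on $\cA_\rho$ gives Hölder stability on $\cU_a$ if $a>e^{-\rho}$, and none does if $a<e^{-\rho}$.
\end{main-corollary}

\begin{remark}
We do not treat the endpoints $\rho=R$ and $a=e^{-\rho}$. For $d\ge3$ our positive results do not cover potentials whose support meets the axis, so they complement \cite{DMMN24} without containing it. The proof of Theorem \ref{t:barrier} uses \eqref{e:tame} near a Dirichlet eigenvalue, and we make no claim about schemes that are bounded only on small potentials.
\end{remark}

\subsection{Structure of the paper}
Section \ref{s:direct} contains two lemmas on the direct problem, which are common to all the positive results. Theorem \ref{t:linear} is proved in Section \ref{s:linear}, Theorems \ref{t:exist} and \ref{t:stable} in Section \ref{s:disk}, and Theorem \ref{t:barrier} in Section \ref{s:barrier}.

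\section{The direct problem in rotation invariant domains}\label{s:direct}

In this section we expand the data in a Born series that involves only high angular modes. The series converges for potentials of any size.

\subsection{The DtN map and the Green operator}
Let $G_V$ be the Dirichlet inverse of $-\Delta+V$, and let $G:=G_0$. If $u\in H^1(\Omega)$ is harmonic, then $u-G_V(Vu)$ solves the Schrödinger equation with the same boundary values. Green's formula gives, for harmonic $u,v\in H^1(\Omega)$ and in any domain,
\begin{equation}\label{e:form}
\Phi(V)(u,v)=B_V(u,v):=\int_\Omega Vuv\,dx-\int_\Omega G_V(Vu)\,Vv\,dx .
\end{equation}
The first integral is $d\Phi_0(V)(u,v)$. Note that $\norm{G_V}_{L^2\to L^2}\le1/\delta(V)$, and that $B_V(u,v)$ is defined for all functions $u,v$ that are square integrable on $\supp V$.

For the rest of this section $\Omega$ is rotation invariant, $D\subset\IH$ is its cross-section, and $r_1:=\sup_\Omega r$. Then $\Delta=\cL+r^{-2}\partial_\varphi^2$ with $\cL=\partial_r^2+r^{-1}\partial_r+\Delta_z$. Since $G$ commutes with rotations and is real, we can write $G(fe^{\pm in\varphi})=(G^{(n)}f)e^{\pm in\varphi}$.

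\begin{lemma}\label{l:max}
Let $n\ge1$ and $f\in L^\infty(D)$. If $w\in C^2(D)$ is nonnegative and $(-\cL+n^2r^{-2})w\ge|f|$, then $|G^{(n)}f|\le w$. In particular, $\norm{G^{(n)}f}_\infty\le r_1^2n^{-2}\norm f_\infty$.
\end{lemma}

\begin{proof}
The function $G(fe^{in\varphi})$ belongs to $W^{2,q}(\Omega)$ for all finite $q$, so it is continuous on $\overline\Omega$. It vanishes on $\partial\Omega$, and also on the axis because $n\ne0$. For $t\in\R$, the function $\operatorname{Re}(e^{it}G^{(n)}f)-w$ is therefore a subsolution of $-\cL+n^2r^{-2}$ with nonpositive upper limit on the Euclidean boundary of $D$. By the maximum principle it is nonpositive. The last claim is the case of constant $w$.
\end{proof}

\subsection{Removing the low modes}
The next lemma is a Schur complement identity. Its error term contains two small factors, because a wave has to descend to the low modes and then climb back.

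\begin{lemma}\label{l:schur}
Let $V\in\cA_\rho$ with $\norm V_\rho\le M$. Let $u=f(p)e^{im\varphi}$ and $v=g(p)e^{-im'\varphi}$, with $f,g$ bounded. Let $n_0$ be an integer with $1\le n_0\le\min(m,m')$ and $n_0^2\ge2r_1^2M$, and let $\Pi$ be the projection onto the modes $n\ge n_0$. Then
\[
B_V(u,v)=\sum_{N=0}^\infty(-1)^N\int_\Omega V\,\big[(G\Pi V)^Nu\big]\,v\,dx+\mathcal R,
\]
where
\[
|\mathcal R|\le\frac{4M^2|\Omega|}{\delta(V)}\,e^{-\rho(m+m'-2n_0)}\norm f_\infty\norm g_\infty .
\]
\end{lemma}

\begin{proof}
Consider the norm $F\mapsto\sum_ne^{\rho|n-m|}\norm{F_n}_\infty$. Multiplication by $V$ has operator norm at most $M$, and $G\Pi$ has norm at most $r_1^2/n_0^2$ by Lemma \ref{l:max}. Hence $\tilde u:=\sum_N(-G\Pi V)^Nu$ converges and has norm at most $2\norm f_\infty$. The function $E:=(1-\Pi)V\tilde u$ contains only modes $n<n_0$, so
\[
\norm E_\infty\le2Me^{-\rho(m-n_0)}\norm f_\infty .
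\]
The function $y:=\tilde u-u=-G\Pi V\tilde u$ belongs to $H^1_0(\Omega)$ and satisfies $(-\Delta+V)y=E-Vu$. Thus $G_V(Vu)=G_VE-y$.

Repeat the construction for $v$, using the projection onto the modes $n\le-n_0$. This gives $G_V(Vv)=G_VE'-y'$, where $\norm{E'}_\infty\le2Me^{-\rho(m'-n_0)}\norm g_\infty$ and $y'$ contains only modes $n\le-n_0$. The product $Ey'$ has only negative modes, so $\int Ey'=0$. By \eqref{e:form} and the symmetry of $G_V$,
\[
B_V(u,v)=\int V\tilde u\,v-\int E\,G_V(Vv)=\int V\tilde u\,v-\int E\,G_VE' .
\]
The last term is $\mathcal R$.
\end{proof}

The $N$-th term of the series is an absolutely convergent sum over the modes $\bj=(j_0,\dots,j_N)$ of its $N+1$ factors $V$. These satisfy $j_0+\dots+j_N=m'-m$, and the $i$-th Green operator acts on the mode
\begin{equation}\label{e:ni}
n_i=m+j_0+\dots+j_{i-1},\qquad 1\le i\le N .
\end{equation}
We call $\bj$ \emph{high} if all $n_i\ge n_0$. Only high sequences occur in the series. For every $\bj$, the walk $m,n_1,\dots,n_N,m'$ has steps $j_i$. Consequently, if $n$ is any value taken by this walk,
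\begin{equation}\label{e:walk}
|\bj|:=\sum_i|j_i|\ge m+m'-2n .
\end{equation}

\section{Exactness of the Born approximation}\label{s:linear}

Here we prove Theorem \ref{t:linear}. We first compute the limit of the linear term, and then show that multiple scattering is smaller by a factor $1/m$.

\subsection{The linear term and the ray transform}
Put
\[
\alpha=\log\frac{|b-c|\,r}{|x-b|^2},\qquad\beta=\log\frac{|b-c|\,r}{|x-c|^2},
\]
so that
\begin{equation}\label{e:uv}
u_m=r^{-\lambda}e^{(m+\lambda)\alpha}e^{im\varphi},\qquad v_m=r^{-\lambda}e^{(m+\lambda)\beta}e^{-im\varphi}.
\end{equation}
These functions are harmonic away from $b$ and $c$, being Kelvin transforms of multiples of $(x_1\pm ix_2)^m$. Up to sign, $\alpha$ and $\beta$ are Busemann functions on $\IH$, and so they are $1$-Lipschitz.

Let $(s,h,\omega)$ be Fermi coordinates along $\gamma_{b,c}$, where $h\ge0$ is the distance to the geodesic and $\omega\in\mathbb S^{d-3}$. Sending $b,c$ to $0,\infty$ by an isometry, one finds
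\begin{equation}\label{e:fermi}
e^\alpha=\frac{e^{-s}}{\cosh h},\qquad e^\beta=\frac{e^{s}}{\cosh h},\qquad
d\mathrm{vol}=\cosh h\,(\sinh h)^{d-3}\,ds\,dh\,d\omega .
\end{equation}
The substitution $y=\tanh h$ gives
\[
\kappa_m:=2\pi\,|\mathbb S^{d-3}|\int_0^\infty(\cosh h)^{1-2m-2\lambda}(\sinh h)^{d-3}\,dh=\frac{2\pi^{d/2}\,\Gamma(m)}{\Gamma(m+\lambda)},
\]
which is comparable to $m^{-\lambda}$. Since $dx=r^d\dv\,d\varphi$, we obtain
\begin{equation}\label{e:born}
\frac1{\kappa_m}\int Vu_mv_{m+j}\,dx=J_m(r^2V_j)(b,c),\qquad
J_mf:=\frac{2\pi}{\kappa_m}\int_\IH\frac{f\,e^{j\beta}}{(\cosh h)^{2m+2\lambda}}\dv .
\end{equation}

\begin{lemma}\label{l:first}
Fix $j\in\Z$.
\begin{enumerate}[i)]
\item If $f$ is bounded, compactly supported, and continuous at almost every point of $\gamma_{b,c}$, then $J_mf(b,c)\to I_jf(b,c)$.
\item For $\chi\in C_c^\infty(\{b\ne c\})$ there are smooth functions $g_m$ and $g$ on $\IH$ such that $g_m\to g$ locally uniformly and, for $f\in L^2(K)$,
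\[
\int\chi\,J_mf\,db\,dc=\int fg_m\dv,\qquad\int\chi\,I_jf\,db\,dc=\int fg\dv .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:fermi}, $J_mf$ is the average of $(\cosh h)^{-j}\int f(s,h,\omega)e^{js}ds$ against a probability measure in $(h,\omega)$ that concentrates at $h=0$. Dominated convergence gives i).

For ii), let $g_m$ be the integral of the kernel of $J_m$ against $\chi$. By \eqref{e:fermi}, the sequence $(g_m)$ is bounded in $L^1_{\rm loc}(\IH)$. The kernel is unchanged when $p,b,c$ are simultaneously dilated, or translated along the axis. Applying $\partial_{z_i}$ or $r\partial_r+z\cdot\partial_z$ to $g_m$ therefore amounts to replacing $\chi$ by another test function. These fields span the tangent spaces of $\IH$. It follows that all derivatives of $g_m$ are bounded in $L^1_{\rm loc}$, and hence locally uniformly.

By i), $g_m\dv$ converges in distributions to the image of the measure $\chi e^{js}\,db\,dc\,ds$ under $(b,c,s)\mapsto\gamma_{b,c}(s)$. So this image has a smooth density $g$, and the convergence is locally uniform.
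\end{proof}

\begin{lemma}\label{l:inj}
If $f\in L^2(K)$ and $I_jf=0$ almost everywhere, then $f=0$.
\end{lemma}

\begin{proof}
For almost every unit vector $e\in\R^{d-2}$, we have $I_jf(z_0-te,z_0+te)=0$ for almost all $z_0$ and $t>0$. Fix such an $e$. Suppose $f\ne0$, and choose a multi-index $k$ of least length for which $F(r):=\int f(r,z)z^k\,dz$ is not the zero function. Integrate against $z_0^k\,dz_0$. The lower moments vanish, so
\[
\int_\R F(t/\cosh s)\,e^{js}\,ds=0\qquad\text{for almost every }t>0 .
\]
Now integrate against $t^{w-1}dt$ with $w<-|j|$. This gives
\[
\int_0^\infty F(r)\,r^{w-1}\,dr\cdot\int_\R(\cosh s)^w e^{js}\,ds=0 .
\]
The second factor is finite and positive. The first is an entire function of $w$, since $F$ has compact support in $(0,\infty)$. Hence the Mellin transform of $F$ vanishes, a contradiction.
\end{proof}

\subsection{Multiple scattering}

\begin{proposition}\label{p:multiple}
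Let $\Omega$ be as in Theorem \ref{t:linear} ii), and let $\rho>R$. Fix $M$, $j$ and a compact subset of $\{b\ne c\}$. There are $C$ and $m_0$ such that
\[
\Big|B_V(u_m,v_{m+j})-\int Vu_mv_{m+j}\,dx\Big|\le\frac{C\,\kappa_m}{m\,\delta(V)}
\]
for all $m\ge m_0$, all $(b,c)$ in that subset, and all $V\in\cA_\rho$ supported in $\hK$ with $\norm V_\rho\le M$.
\end{proposition}

\begin{proof}
Let $\alpha^*$ and $\beta^*$ be the maxima of $\alpha$ and $\beta$ on $K$. Since $\alpha+\beta\le0$ and $\beta$ is $1$-Lipschitz, we have $\alpha(p)+\beta(p')\le\dist(p,p')$. Therefore
\begin{equation}\label{e:triangle}
\alpha^*+\beta^*\le2R .
\end{equation}
Choose $\eps\in(0,1)$ with $(1-\eps)\rho>R$. Apply Lemma \ref{l:schur} with $n_0=\lceil\eps m\rceil$ to the functions $u_m$ and $v_{m+j}$, set equal to zero outside $\hK$. By \eqref{e:uv} and \eqref{e:triangle},
\[
|\mathcal R|\le C\delta(V)^{-1}e^{2Rm-2(1-\eps)\rho m},
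\]
which is exponentially small.

Now take $N\ge1$ and a high sequence $\bj$. Its contribution to the series is, up to sign,
\[
T_\bj=2\pi\int_KV_{j_N}\,G^{(n_N)}\Big(V_{j_{N-1}}\cdots G^{(n_1)}\big(V_{j_0}|u_m|\big)\cdots\Big)\,|v_{m+j}|\;r\,dr\,dz .
\]
Let $k:=\min(m,n_1,\dots,n_N)-1$, so that $\eps m-1\le k<m$. Since $u_k$ is harmonic, $\cL|u_k|=k^2r^{-2}|u_k|$. For each $i$ we get
\[
(-\cL+n_i^2r^{-2})|u_k|=\frac{n_i^2-k^2}{r^2}\,|u_k|\ge\frac{n_0}{r_1^2}\,|u_k| .
\]
By Lemma \ref{l:max}, a bounded function $f$ with $|f|\le|u_k|$ satisfies $|G^{(n_i)}f|\le r_1^2n_0^{-1}|u_k|$. On $K$ we have
\[
|u_m|\le e^{(m-k)\alpha^*}|u_k|,\qquad|v_{m+j}|\le Ce^{(m-k)\beta^*}|v_k| .
\]
Moreover, \eqref{e:fermi} gives $\int_K|u_kv_k|\,r\,dr\,dz\le C\kappa_k\le C\kappa_m$. Altogether,
\[
|T_\bj|\le C\kappa_m\Big(\frac{r_1^2}{n_0}\Big)^Ne^{2R(m-k)}\prod_{i=0}^N\norm{V_{j_i}}_\infty ,
\]
with $C$ independent of $N$ and $\bj$.

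By \eqref{e:walk}, $2(m-k)\le|\bj|+|j|+2$, so $e^{2R(m-k)}\le Ce^{\rho|\bj|}$. Summing over $\bj$ bounds the $N$-th term by $C\kappa_mM(r_1^2M/n_0)^N$. For large $m$, the sum over $N\ge1$ is at most $C\kappa_m/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
On the solid torus, $u_m$ and $v_{m+j}$ are harmonic near $\overline\Omega$. Part i) then follows from \eqref{e:form}, \eqref{e:born}, Lemma \ref{l:first} and Proposition \ref{p:multiple}.

For ii), fix $j$ and $\chi$, and let $g$ be as in Lemma \ref{l:first}. The function $\psi:=(2\pi)^{-1}r^{2-d}g\,e^{-ij\varphi}$ satisfies $\int V\psi\,dx=\int\chi\,I_j(r^2V_j)\,db\,dc$. Lemma \ref{l:first} and Proposition \ref{p:multiple} show that
\[
\delta(V)\,\Big|\frac1{\kappa_m}\int\chi\,B_V(u_m,v_{m+j})\,db\,dc-\int V\psi\,dx\Big|\longrightarrow0,
\]
uniformly for $\norm V_\rho\le M$.

The complement of $\hK$ is connected. By Walsh's theorem \cite[Section 2.6]{AG01}, every function harmonic near $\hK$ is a uniform limit on $\hK$ of harmonic polynomials. Also, $|B_V(u,v)|\le C_M\delta(V)^{-1}\sup_{\hK}|u|\sup_{\hK}|v|$. For each $m$, replace the integral in $(b,c)$ by a sufficiently fine Riemann sum, and the multipoles by sufficiently close harmonic polynomials. These choices do not depend on $V$. They produce bounded linear functionals $\ell_m$ on $\cX$ such that
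\begin{equation}\label{e:functionals}
\delta(V)\Big|\ell_m(\Phi(V))-\int V\psi\Big|+\Big|\ell_m(d\Phi_0(V))-\int V\psi\Big|\longrightarrow0,
\end{equation}
uniformly for $\norm V_\rho\le M$, for every $M$.

By Lemma \ref{l:inj}, the functions $\psi$ obtained from all $j$ and $\chi$ span a dense subspace of $L^2(\hK)$. Choose an orthonormal basis $(\psi_k)$ in this span. By linearity, each $\psi_k$ has functionals $\ell_{k,m}$ satisfying \eqref{e:functionals}. Take $m(n)$ so large that the left side of \eqref{e:functionals} is at most $n^{-2}$ for $k\le n$ and $\norm V_\rho\le n$, and define
\[
L_nX:=\sum_{k=1}^n\ell_{k,m(n)}(X)\,\overline{\psi_k}.
\]
If $n\ge\norm V_\rho$, both $L_n\Phi(V)$ and $L_nd\Phi_0(V)$ lie within $1/(n\delta(V))$ of the orthogonal projection of $V$ onto the span of $\overline{\psi_1},\dots,\overline{\psi_n}$. This gives the convergence, and also \eqref{e:tame} for $n\ge M$. For the finitely many other $n$, the bound \eqref{e:tame} follows from \eqref{e:form}.
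\end{proof}

\section{The Born approximation in the disk}\label{s:disk}

In the disk, multiple scattering does contribute to the Born approximation. We compute its contribution by sorting the terms of Lemma \ref{l:schur} according to the length of the scattering path, as Simon did on the half-line \cite{Si99}.

\subsection{An \texorpdfstring{$A$}{A}-amplitude that depends on the angle}
Let $\norm V_\rho\le M$. Put $r=e^{-t}$ and $Q_j(t):=e^{-2t}V_j(e^{-t})$. For a sequence $f=(f_j)$, write $|f|_\sigma:=\sum_je^{\sigma|j|}|f_j|$. Then $|Q(t)|_\rho\le Me^{-2t}$. With respect to $e^{-2t'}dt'$, the operator $G^{(n)}$ has the kernel
\[
\frac{e^{-n|t-t'|}-e^{-n(t+t')}}{2n}=\frac12\int_{|t-t'|}^{t+t'}e^{-nl}\,dl .
\]
We use Lemma \ref{l:schur} with $u=\zeta^k$ and $v=\overline\zeta^{\,k+j}$. After division by $2\pi$, a sequence $\bj$ with $N\ge1$ contributes
\begin{equation}\label{e:path}
\Big(-\frac12\Big)^N\int\prod_{i=0}^NQ_{j_i}(t_i)\;e^{-kt_0-n_1l_1-\dots-n_Nl_N-(k+j)t_N}\,dl_1\cdots dl_N\,dt_0\cdots dt_N .
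\end{equation}
Here $t_i\ge0$, $|t_{i-1}-t_i|\le l_i\le t_{i-1}+t_i$, and $n_i$ is given by \eqref{e:ni} with $m=k$. Define
\[
2t:=t_0+l_1+\dots+l_N+t_N,\qquad\tau_i:=t_0+l_1+\dots+l_i-t\quad(0\le i\le N).
\]
The exponent in \eqref{e:path} equals $-(2k+j)t+\sum_ij_i\tau_i$. The lower bounds on the $l_i$ give $t\pm\tau_i\ge t_i$, that is,
\begin{equation}\label{e:cone}
|\tau_i|\le t-t_i .
\end{equation}
Take $t$ as a variable in place of $l_N$. Then \eqref{e:path} becomes $\int_0^\infty A_\bj(t)e^{-(2k+j)t}dt$, where
\[
A_\bj(t):=(-1)^N2^{1-N}\int\prod_{i=0}^NQ_{j_i}(t_i)\,e^{j_i\tau_i}\;dl_1\cdots dl_{N-1}\,dt_0\cdots dt_N
\]
and the integral is over the paths of length $2t$. The function $A_\bj$ does not depend on $k$, and we define it in this way for every $\bj$, high or not.

For fixed $t,t_0,\dots,t_N$, the point $(l_1,\dots,l_{N-1})$ lies in a simplex of volume $(2t)^{N-1}/(N-1)!$. Together with \eqref{e:cone}, this gives
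\begin{equation}\label{e:Aj}
|A_\bj(t)|\le\frac{t^{N-1}}{(N-1)!}\prod_{i=0}^N\int_0^t|Q_{j_i}(s)|\,e^{|j_i|(t-s)}\,ds .
\end{equation}
Each $A_\bj$ is continuous by dominated convergence, because for a given $t$ the constraints on $l_N$ are equalities only on a null set. For $0\le t\le\rho$ we define
\[
A_j(t):=Q_j(t)+\sum_{N\ge1}\ \sum_{j_0+\dots+j_N=j}A_\bj(t),\qquad
V^\mB:=r^{-2}\sum_jA_j(-\log r)\,e^{ij\varphi}.
\]

\begin{lemma}\label{l:volterra}
The series $\sum_{N,\bj}\sup_{[0,\rho]}|A_\bj|$ converges. For $0\le t\le T\le\rho$,
\begin{equation}\label{e:AQ}
|A(t)-Q(t)|_{T-t}\le q(t)^2e^{tq(t)},\qquad q(t):=\int_0^t|Q(s)|_{T-s}\,ds\le Mt .
\end{equation}
If $\tilde Q$ and $\tilde A$ come from a second potential of norm at most $M$, then
\begin{equation}\label{e:volterra}
\big|(A-\tilde A)(t)-(Q-\tilde Q)(t)\big|_{T-t}\le C_{\rho,M}\int_0^t\big|(Q-\tilde Q)(s)\big|_{T-s}\,ds .
\end{equation}
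\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:Aj} and $\int_0^\infty|Q|_\rho\le M/2$. For \eqref{e:AQ}, multiply \eqref{e:Aj} by $e^{(T-t)|j|}\le\prod_ie^{(T-t)|j_i|}$ and sum. The terms of order $N$ contribute at most $t^{N-1}q(t)^{N+1}/(N-1)!$.

For \eqref{e:volterra}, write the difference of the products of the $Q_{j_i}$ and of the $\tilde Q_{j_i}$ as a telescoping sum of $N+1$ terms, and argue in the same way. One may take $C_{\rho,M}=\sum_{N\ge1}(N+1)(M/2)^N\rho^{N-1}/(N-1)!$.
\end{proof}

\subsection{The moment problem}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Lemma \ref{l:volterra} shows that $V^\mB$ is bounded, and that $V^\mB-V$ is continuous and $O((1-|x|)^2)$. With $a=e^{-T}$, the relation \eqref{e:moments} will follow from
\begin{equation}\label{e:laplace}
\Big|\mu_j(k)-\int_0^TA_j(t)\,e^{-(2k+j)t}\,dt\Big|\le\frac{C_{j,T,\rho,M}}{\delta(V)}\,e^{-2kT},\qquad 0<T<\rho,\quad k\ge1 .
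\end{equation}
By \eqref{e:form} and \eqref{e:AQ}, it suffices to prove this for large $k$. Choose $\eps>0$ with $(1-\eps)\rho\ge T$, and let $n_0=\lceil\eps k\rceil$. Lemma \ref{l:schur} gives
\[
\mu_j(k)=\int_0^\infty Q_j(t)e^{-(2k+j)t}\,dt+\sum_{\bj\text{ high}}\int_0^\infty A_\bj(t)e^{-(2k+j)t}\,dt+O\big(\delta(V)^{-1}e^{-2kT}\big).
\]
The part $t>T$ of the first integral is $O(e^{-2kT})$. Two more errors have to be estimated.

First consider the high sequences for $t>T$. Let $n:=\min(k,k+j,n_1,\dots,n_N)\ge n_0$. The exponential in \eqref{e:path} is at most $e^{-2nt}$, and \eqref{e:walk} gives
\[
e^{-2nt}\le e^{-2nT}e^{-2n_0(t-T)}\le Ce^{-2kT}e^{\rho|\bj|}e^{-2n_0(t-T)} .
\]
Using the volume of the simplex again, the total contribution is at most
\[
Ce^{-2kT}\int_T^\infty e^{-2n_0(t-T)}\,(M/2)^2e^{Mt/2}\,dt .
\]
This is $O(e^{-2kT})$ as soon as $n_0\ge M$.

Next consider the sequences that are not high, which must be added on $[0,T]$ to obtain $A_j$. By \eqref{e:walk} they satisfy $|\bj|\ge2(1-\eps)k-|j|-2$. Then \eqref{e:Aj} yields, for $t\le T$,
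\[
e^{-2kt}\sum_{\bj\text{ not high}}|A_\bj(t)|\le Ce^{-2kt}e^{-2(\rho-t)(1-\eps)k}\le Ce^{-2(1-\eps)\rho k}\le Ce^{-2kT}.
\]
This proves \eqref{e:laplace}.

We invert \eqref{e:laplace} with Phragmén's kernel \cite{Ph04},
\[
\omega_n(y):=2n\,e^{2ny}\exp(-e^{2ny})=2n\sum_{l\ge1}\frac{(-1)^{l-1}}{(l-1)!}\,e^{2lny}.
\]
It is a probability density on $\R$ that concentrates at $0$. Moreover, $\int e^{jy}\omega_n(y)\,dy=\Gamma(1+\frac j{2n})$, which is at most $2$ for $|j|\le n$ and tends to $1$ for fixed $j$. Let $0<s<T'<T<\rho$. Summing \eqref{e:laplace} over $k=ln$ gives
\begin{multline}\label{e:inversion}
2n\,e^{js}\sum_{l\ge1}\frac{(-1)^{l-1}}{(l-1)!}\,e^{2lns}\mu_j(ln)\\
=\int_0^TA_j(t)\,e^{j(s-t)}\omega_n(s-t)\,dt+O_{j,M}\big(\delta(V)^{-1}ne^{-2n(T-T')}\big).
\end{multline}
The right side tends to $A_j$ in $L^1(0,T')$, which is \eqref{e:phragmen}. The same computation applies to any function satisfying \eqref{e:moments}, so it also proves uniqueness.

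Finally, the left side of \eqref{e:inversion} is the value at $\Phi(V)$ of a bounded linear map $\cX\to L^1(0,T')$, because matrix elements grow at most linearly in $k$. Multiply it by $r^{-2}e^{ij\varphi}$ and sum over $|j|\le J(n)$. Here $J(n)\le n$ tends to infinity so slowly that the sum of the errors, multiplied by $\delta(V)$, tends to zero uniformly for $\norm V_\rho\le J(n)$. The $j$-th main term has norm at most $2\norm{A_j}_{L^1(0,T)}$, and these norms have sum at most $C_M$ by \eqref{e:AQ}. The resulting scheme is therefore tame, and it converges to $V^\mB$ in $L^1(\cU_{e^{-T'}})$.
\end{proof}

\subsection{Stability of the nonlinear step}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Let $T=\log(1/a)$, and let $\tilde Q,\tilde A$ correspond to $W$. Estimate \eqref{e:volterra} and Grönwall's inequality give
\begin{equation}\label{e:bilip}
C^{-1}\int_0^T|Q-\tilde Q|_{T-t}\,dt\le\int_0^T|A-\tilde A|_{T-t}\,dt\le C\int_0^T|Q-\tilde Q|_{T-t}\,dt .
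\end{equation}
Let $f$ be either $Q-\tilde Q$ or $A-\tilde A$, and let $\eta$ be the $L^1(\cU_a)$ norm of $V-W$ or $V^\mB-W^\mB$, respectively. Then $\int_0^T|f_j|\le\eta$ for all $j$, and $\int_0^T|f|_{\rho-t}\,dt\le C$ by \eqref{e:AQ}. Splitting the sum over $j$ at $|j|=J\ge0$, we get
\[
\frac\eta{2\pi}\le\int_0^T|f(t)|_{T-t}\,dt\le C\big(e^{TJ}\eta+e^{-(\rho-T)J}\big).
\]
For $\eta<1$, the choice $J=\rho^{-1}\log(1/\eta)$ bounds the integral by $C\eta^\theta$. For $\eta\ge1$ this bound is immediate. Inserting these inequalities in \eqref{e:bilip} proves both estimates.
\end{proof}

\section{Instability of tame linear schemes}\label{s:barrier}

This section proves Theorem \ref{t:barrier}. The idea is that residues of DtN maps at a Dirichlet eigenvalue provide a large set of rank one operators, on which a tame scheme must be bounded. Deep potentials produce superpositions of these operators.

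Throughout, $\ell=y^*\circ L_n$, where $n\in\N$ and $y^*$ lies in the unit ball of $Y^*$. All constants are independent of $n$ and $y^*$. For $f,g\in C^\infty(\partial\Omega)$, let $f\otimes g\in\cX$ be given by $(f\otimes g)(u,v)=\int_{\partial\Omega}fu\int_{\partial\Omega}gv$. In case a) we put
\[
\norm g_E:=\norm g_{C^{s+2}(\partial\Omega)}+\sum_je^{\rho|j|}\norm{g_je^{ij\varphi}}_{C^2(\partial\Omega)},
\]
and in case b) we keep only the first term.

\subsection{Rank one operators as residues}

\begin{lemma}\label{l:rank}
For real smooth $f,g$ one has $|\ell(f\otimes g+g\otimes f)|\le C\norm f_E\norm g_E$.
\end{lemma}

\begin{proof}
Let $\psi_0>0$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $e_0$. By Hopf's lemma, $w:=\partial_\nu\psi_0$ has no zeros. In case a), both $\psi_0$ and $w$ are rotation invariant.

Let $g$ be real and smooth, with $\norm g_E\le1/2$. Extend it to a thin collar of $\partial\Omega$ so that it is constant along the normals. Multiply by a cutoff function of the Euclidean distance to $\partial\Omega$, with values in $[0,1]$ and equal to $1$ near $\partial\Omega$. Call the result $h$, and set
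\[
\psi:=\psi_0(1+h),\qquad V:=\frac{\Delta\psi}\psi=-e_0+\frac{\Delta h+2\psi_0^{-1}\nabla\psi_0\cdot\nabla h}{1+h}.
\]
Since $\nabla\psi_0\cdot\nabla h$ vanishes on $\partial\Omega$, the numerator of the last fraction is smooth on $\overline\Omega$. As a function of $g$ it is linear and bounded from $C^{k+2}$ to $C^k$, for each $k$. In case a) this map commutes with rotations, and $\norm h_\rho\le1/2$. Hence $\norm V_*\le M_0$, with $M_0$ independent of $g$.

The function $\psi$ is a positive Dirichlet eigenfunction of $-\Delta+V$ with eigenvalue $0$. This eigenvalue is therefore the lowest one, and it is simple. For $0<t<1$ we have $\delta(V+t)=t$. As $t\to0$, the operator $tG_{V+t}$ converges in norm to the orthogonal projection onto $\psi$. For harmonic $u$, Green's formula gives $\int_\Omega V\psi u=\int_{\partial\Omega}u\,\partial_\nu\psi$. So \eqref{e:form} implies
\[
t\,\Phi(V+t)\longrightarrow-\norm\psi_{L^2}^{-2}\;\partial_\nu\psi\otimes\partial_\nu\psi\qquad\text{in }\cX .
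\]
By \eqref{e:tame}, we conclude that $|\ell(\partial_\nu\psi\otimes\partial_\nu\psi)|\le C$.

Now $\partial_\nu\psi=(1+g)w$. Applying the bound to $g$, $-g$ and $0$ gives $|\ell(gw\otimes gw)|\le C$. Division by $w$ is bounded for $\norm\cdot_E$, so the lemma follows by homogeneity and polarization.
\end{proof}

\subsection{The Poisson kernel at large depth}
Let $P_x\in C^\infty(\partial\Omega)$ be the Poisson kernel of the Laplacian at $x\in\Omega$.

\begin{lemma}\label{l:poisson}
The norm $\norm{P_x}_E$ is bounded for $x$ in a neighborhood of $S$.
\end{lemma}

\begin{proof}
Only the sum over $j$ in case a) needs an argument. Choose $\rho'>\rho$ and a compact rotation invariant neighborhood $S'$ of $S$ that avoids the axis and whose points have depth greater than $\rho'$. Take a rotation invariant $\chi\in C_c^\infty(\Omega)$ that equals $1$ outside a thin collar of $\partial\Omega$. If the collar is thin enough, the cross-sections of $S'$ and $\supp\nabla\chi$ are at hyperbolic distance greater than $\rho'$. For $x\in S'$,
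\[
P_x=\int\mathcal N(x-x')\,\Delta_{x'}\big(\chi(x')P_{x'}\big)\,dx',
\]
where $\mathcal N$ is the fundamental solution of $\Delta$ and the integrand is supported in $\supp\nabla\chi$. We have
\[
|x-x'|^2=2rr'\big(\cosh\dist(p,p')-\cos(\varphi-\varphi')\big),
\]
and the real part of this expression stays positive for $|\operatorname{Im}\varphi|\le\rho'$. Hence $P_x$ extends to this strip as a bounded holomorphic function of the angle of $x$, with values in $C^2(\partial\Omega)$.

Rotating $x$ has the same effect on $P_x$ as rotating the boundary variable in the opposite direction. Shifting the contour in the Fourier integral then shows that the $j$-th mode of $P_x$ is $O(e^{-\rho'|j|})$ in $C^2(\partial\Omega)$.
\end{proof}

\subsection{Construction of the potentials}

\begin{proof}[Proof of Theorem \ref{t:barrier}]
The function
\[
F(x,y):=\tfrac12\,\ell(P_x\otimes P_y+P_y\otimes P_x)
\]
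is harmonic on $\Omega\times\Omega$. By Lemmas \ref{l:rank} and \ref{l:poisson}, $|F|\le C$ on a fixed neighborhood of $S\times S$. Partition $S\times S$ into finitely many Borel pieces of sufficiently small diameter. By the interior derivative estimates for harmonic functions, on each piece $F$ differs from a Taylor polynomial of degree $N$ by at most $C2^{-N}$. The space $\mathcal P_N$ of real piecewise polynomials of degree at most $N$ on this partition does not depend on $\ell$, and it has dimension $q\le CN^{2d}$.

Fix $c_0\in(0,1]$ small, and let $V$ be supported in $S$ with $\norm V_\infty\le c_0$. Then $\delta(V)\ge C^{-1}$, and the Neumann series for the kernel of $G_V$ converges in the norm $\sup_x\int|G_V(x,y)|\,dy$. Let $T_V$ be the measure on $S\times S$ defined by
\[
\int f\,dT_V:=\int V(x)f(x,x)\,dx-\iint V(x)G_V(x,y)V(y)f(x,y)\,dx\,dy .
\]
It is real and symmetric, it has total variation at most $C$, and it depends continuously on $V\in L^\infty$. By \eqref{e:form}, $\Phi(V)=\int P_x\otimes P_y\,dT_V$. Consequently,
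\[
\ell(\Phi(V))=\int F\,dT_V .
\]

Choose $q+1$ smooth real bumps $\chi_0,\dots,\chi_q$ with disjoint supports in $S$ and width comparable to $1/q$. In case a), take them to be functions of $p$. They can be normalized so that $\norm{\chi_i}_{C^s}\le c_0$ and $\norm{\chi_i}_{L^1}\ge C^{-1}q^{-s-d}$. For $\xi$ in the unit sphere $\mathbb S^q$, put $V_\xi:=\sum_i\xi_i\chi_i$. By the Borsuk--Ulam theorem there is $\xi$ such that $T_{V_\xi}$ and $T_{-V_\xi}$ agree on $\mathcal P_N$. Let $V^{(N)}:=V_\xi$.

This choice is independent of $\ell$, and $\norm{V^{(N)}}_{L^1}\ge C^{-1}q^{-s-d}$. Replacing $F$ by its piecewise Taylor approximation gives
\[
\big|\ell\big(\Phi(V^{(N)})-\Phi(-V^{(N)})\big)\big|\le C\,2^{-N}.
\]
Taking the supremum over $y^*$ and $n$ completes the proof.
\end{proof}

\begin{thebibliography}{DMMN25}

\bibitem[Al88]{Al88} G. Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal. 27 (1988), 153--172.

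\bibitem[AG01]{AG01} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.

\bibitem[BCMM22]{BCMM22} J. A. Barceló, C. Castro, F. Macià and C. J. Meroño, \emph{The Born approximation in the three-dimensional Calderón problem}, J. Funct. Anal. 283 (2022); arXiv:2109.06607.

\bibitem[BIY15]{BIY15} E. Blåsten, O. Yu. Imanuvilov and M. Yamamoto, \emph{Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials}, Inverse Probl. Imaging 9 (2015), 709--723.

\bibitem[Bu08]{Bu08} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem[Ca80]{Ca80} A. P. Calderón, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, 65--73.

\bibitem[CMMS26]{CMMS26} C. Castro, F. Macià, C. Meroño and D. Sánchez-Mendoza, \emph{Characterization of Dirichlet-to-Neumann maps via the Born approximation}, arXiv:2601.11975.

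\bibitem[DMMN24]{DMMN24} T. Daudé, F. Macià, C. Meroño and F. Nicoleau, \emph{Stable factorization of the Calderón problem via the Born approximation}, arXiv:2402.06321.

\bibitem[DMMN25]{DMMN25} T. Daudé, F. Macià, C. Meroño and F. Nicoleau, \emph{The spectrum of Dirichlet-to-Neumann maps for radial conductivities}, arXiv:2510.22585.

\bibitem[DKSU09]{DKSU09} D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. 178 (2009), 119--171.

\bibitem[DKLS16]{DKLS16} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas and M. Salo, \emph{The Calderón problem in transversally anisotropic geometries}, J. Eur. Math. Soc. 18 (2016), 2579--2626.

\bibitem[GU01]{GU01} A. Greenleaf and G. Uhlmann, \emph{Local uniqueness for the Dirichlet-to-Neumann map via the two-plane transform}, Duke Math. J. 108 (2001), 599--617.

\bibitem[HS10]{HS10} B. Harrach and J. K. Seo, \emph{Exact shape-reconstruction by one-step linearization in electrical impedance tomography}, SIAM J. Math. Anal. 42 (2010), 1505--1518.

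\bibitem[Is91]{Is91} H. Isozaki, \emph{Some remarks on the multi-dimensional Borg--Levinson theorem}, J. Math. Kyoto Univ. 31 (1991), 743--753.

\bibitem[KS13]{KS13} C. E. Kenig and M. Salo, \emph{The Calderón problem with partial data on manifolds and applications}, Anal. PDE 6 (2013), 2003--2048.

\bibitem[MMS25]{MMS25} F. Macià, C. Meroño and D. Sánchez-Mendoza, \emph{The Born approximation for the fixed energy Calderón problem}, arXiv:2501.05889.

\bibitem[Ma01]{Ma01} N. Mandache, \emph{Exponential instability in an inverse problem for the Schrödinger equation}, Inverse Problems 17 (2001), 1435--1444.

\bibitem[Na88]{Na88} A. I. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math. 128 (1988), 531--576.

\bibitem[No88]{No88} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988), 263--272.

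\bibitem[Ph04]{Ph04} E. Phragmén, \emph{Sur une extension d'un théorème classique de la théorie des fonctions}, Acta Math. 28 (1904), 351--368.

\bibitem[Ro89]{Ro89} V. G. Romanov, \emph{Local solvability of some multidimensional inverse problems for equations of hyperbolic type}, Differential Equations 25 (1989).

\bibitem[Si99]{Si99} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999), 1029--1057.

\bibitem[SU87]{SU87} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987), 153--169.

\end{thebibliography}

\end{document}
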